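# Compositories of higher spans without gauntness, and the topos axioms for gleaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flori and Fritz proved that the higher spans in a category with pullbacks form a compository if the category has no isomorphisms other than identities. They asked whether pullbacks can be chosen coherently without this hypothesis. We show that they can in every small category with pullbacks, after passing to an equivalent category. For sets, groups, topological spaces and similar categories, no change of category is needed. The approach suggested by Flori and Fritz, a choice of pullbacks that pastes strictly in both directions, is possible up to equivalence exactly when all morphisms are monic. We also extend Johnstone's theorem on gleaves from one lattice to a classification over all distributive lattices.

## 1. Introduction

Let $\mathsf C$ be a category with pullbacks. A *higher span* on a nonempty finite linear order $J$ is a commutative diagram $x$ in $\mathsf C$ with objects $x(i,j)$ for $i\le j$ in $J$, and arrows $x(i,j)\to x(i',j')$ for $i\le i'\le j'\le j$. Higher spans form a simplicial set $\mathcal S_{\mathsf C}$, with $(xq)(i,j)=x(qi,qj)$ for monotone $q$. For $v\le a\le b\le w$, let $\square_x(v,a,b,w)$ denote the square

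$$
\begin{array}{ccc}
x(v,w)&\longrightarrow&x(a,w)\\
\downarrow&&\downarrow\\
x(v,b)&\longrightarrow&x(a,b).
\end{array}
$$

A *compository* [FF] is a simplicial set in which a simplex on $J_{\le b}$ and a simplex on $J_{\ge a}$ that agree on $[a,b]$ compose to a simplex on $J$. The axioms are recalled in Section 2. We call a compository structure on $\mathcal S_{\mathsf C}$ a **pullback composition** if, in every composite $x$ along $[a,b]$, all squares $\square_x(v,a,b,w)$ are pullbacks. This is the composition by right Kan extension used in [FF].

### Previous results

Flori and Fritz proved that $\mathcal S_{\mathsf C}$ has a pullback composition when $\mathsf C$ is *gaunt*, meaning that every isomorphism is an identity [FF, §3.2]. This hypothesis is very restrictive. The symmetry of every kernel pair must be the identity, so every morphism is monic. Their theorem therefore applies to no category equivalent to the category of sets.

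They asked whether, in general, the Kan extensions "can be chosen coherently in such a way that the compository axioms hold with equality". They suggested looking for a choice of pullbacks that is strictly unital and pastes strictly in both directions.

Constantin, Fritz, Perrone and Shapiro [CFPS] later proved that $\mathcal S_{\mathsf C}$ is *inner span complete* for every $\mathsf C$ with pullbacks. This gives fillers but no equations between them. They note that it does not capture the coherence expressed by the compository structure, and they leave a fuller description open. The coherence theorem for bicategories [MP] does not settle the question either, since it concerns only the composition of ordinary spans along an object.

Compositories are the *gleaves* on the simplex category. For gleaves on a distributive lattice $L$, which correspond to the conditional products of Dawid and Studený [DS], the known structural result is a theorem of Johnstone [FF, §4.4]. If $L$ is the four-element Boolean algebra, then the category $\mathsf{Gl}(L)$ of set-valued gleaves has a subobject classifier but is not cartesian closed.

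### New results

A functor $F:\mathsf C\to\mathsf{Set}$ is *uniquely transportable* if every bijection $S\to FX$ equals $Fu$ for exactly one isomorphism $u$ with codomain $X$.

**Theorem A.**

1. *Every small category with pullbacks is equivalent to a small category whose higher spans have a pullback composition.*
2. *Let $\mathsf{Set}$ be the category of sets in an uncountable Grothendieck universe. Suppose that $\mathsf C$ has pullbacks and a faithful, pullback-preserving, uniquely transportable functor to $\mathsf{Set}$. Then $\mathcal S_{\mathsf C}$ itself has a pullback composition. This covers sets, groups, rings, modules, posets and topological spaces.*
3. *The equivalence in (1) cannot be omitted: the higher spans in a skeleton of the category of countable sets have no pullback composition.*

The theorem of Flori and Fritz is a special case of Proposition 4, on which parts (1) and (2) rest.

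For the next theorem, suppose that a pullback square is chosen for each ordered cospan $(f,g)$. Write $l(f,g)$ and $t(f,g)$ for its projections, so that $f\,l(f,g)=g\,t(f,g)$. Call the choice **strict** if $t(1,g)=1$, $l(f,1)=1$, and chosen squares paste to chosen squares:

$$
l(ff',g)=l(f',l(f,g)),\qquad t(ff',g)=t(f,g)\,t(f',l(f,g)),\tag{H}
$$

$$
t(f,gg')=t(t(f,g),g'),\qquad l(f,gg')=l(f,g)\,l(t(f,g),g').\tag{V}
$$

This is the structure suggested in [FF].

**Theorem B.** *A small category with pullbacks is equivalent to one with a strict choice of pullbacks if and only if all its morphisms are monic. If $\mathsf C$ has a non-monic morphism, then no pullback composition on $\mathcal S_{\mathsf C}$ chooses its new squares as a function of their cospans alone.*

**Theorem C.** *Let $L$ be any distributive lattice.*

1. *$\mathsf{Gl}(L)$ is cartesian closed if and only if $L$ is a chain. In that case it is a presheaf topos.*
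2. *$\mathsf{Gl}(L)$ has a subobject classifier if and only if $L$ has no sublattice isomorphic to the eight-element Boolean algebra.*

Thus Johnstone's conclusion holds for every product of two chains with at least two elements each. Among Boolean algebras, his example is the only one.

To prove Theorem A, we give each object an auxiliary structure with no symmetries, so that choosing a pullback amounts to choosing such a structure on it. The choice then reduces to an explicit rule for completing triangular arrays. The idea of adding structure to make limits canonical appears in the $\tau$-categories of Freyd and Scedrov [FS]. The idea of using isomorphic copies of objects to avoid changing the category appears, for monoidal categories, in [Sch]. We use the axiom of choice throughout.

## 2. A criterion for compositories

Simplicial operators act on the right. Write $\partial_i$ and $\eta_i$ for faces and degeneracies, and $s_k$ and $t_k$ for the initial and terminal $k$-faces.

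A *compository* [FF, §2.2] is a simplicial set $X$ with a simplex $A\circ_kB\in X_{m+n-k}$ for all $A\in X_m$ and $B\in X_n$ with $At_k=Bs_k$, subject to the following axioms.

* **(C1)** $As_k\circ_kA=A=A\circ_kAt_k$.
* **(C2)** $(A\circ_kB)s_{m+i}\circ_{k+i}B=A\circ_kB=A\circ_{k+j}(A\circ_kB)t_{n+j}$ for $0\le i\le n-k$ and $0\le j\le m-k$.
* **(C3)** $(A\circ_kB)\eta_i$ equals $A\eta_i\circ_kB$ if $i\le m-k$, equals $A\circ_kB\eta_{i-m+k}$ if $i\ge m$, and equals $A\eta_i\circ_{k+1}B\eta_{i-m+k}$ if $m-k\le i\le m$.
* **(C4)** $(A\circ_kB)\partial_i$ equals $A\partial_i\circ_kB$ if $i<m-k$, and equals $A\circ_kB\partial_{i-m+k}$ if $i>m$.

It follows that $A$ and $B$ are the initial and terminal faces of $A\circ_kB$, and that composition is associative [FF, §2.2].

We evaluate simplicial sets on arbitrary nonempty finite linear orders. All intervals are nonempty.

**Lemma 1.** *Let $X$ be a simplicial set. Suppose that for each $J$ and each interval $M=[a,b]\subseteq J$, certain simplices in $X(J)$ are declared $M$-split, and that the following hold.*

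* **(S1)** *Any $A\in X(J_{\le b})$ and $B\in X(J_{\ge a})$ that agree on $M$ have exactly one common $M$-split extension.*
* **(S2)** *An $M$-split simplex is $M'$-split for every interval $M'\supseteq M$.*
* **(S3)** *If $x$ is $M$-split and a monotone map $q:J'\to J$ takes an interval $M'$ onto $M$, then $xq$ is $M'$-split.*

*Then the extensions in (S1) make $X$ a compository.*

*Proof.* In (C1), one of the two given simplices is already defined on all of $J$, so it is the extension. Axiom (C2) follows from (S2) and uniqueness.

For (C3) and (C4), put $M=[m-k,m]$ and apply (S3) to $\eta_i$ or $\partial_i$. In the five cases, in the order listed, take $M'$ to be

$$
[m-k+1,m+1],\quad M,\quad [m-k,m+1],\quad [m-k-1,m-1],\quad M.
$$

In each case the left side is $M'$-split and extends the two factors on the right side. Uniqueness gives equality. ∎

## 3. A compository of arrays

A $\mathbb Z$-set is a set with a permutation, always denoted $\sigma$. Fix a $\mathbb Z$-set $E$ that has no fixed points and has an orbit of each finite length $n\ge2$. Put

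$$
D=\{0\}\sqcup(E\times\mathbb N),\qquad \sigma0=0,\qquad \sigma(e,n)=(\sigma e,n).
$$

Thus $0$ is the only fixed point of $D$. Let $D_0=D$, and let $D_d=D\setminus\{0\}$ for $d\ne0$.

Define bijections $\rho_d:D_d\to D$ as follows. The map $\rho_0$ is the identity. For $d=(e,n)$, the map $\rho_d$ sends $d$ to $0$, sends $(e,n')$ to $(e,n'-1)$ for $n'>n$, and fixes everything else. For all $d\in D$,

$$
\rho_d(d)=0,\qquad \rho_{\sigma d}\,\sigma=\sigma\rho_d.\tag{1}
$$

An **array** on $J$ is a family $(x_{ij})_{i\le j}$ of elements of $D$ such that

$$
x_{ij}=0\quad\Longrightarrow\quad x_{i'j'}=0\ \text{ whenever } i\le i'\le j'\le j.\tag{2}
$$

Arrays form a simplicial set, with $(xq)_{ij}=x_{qi,qj}$. By (2) we have $x_{ij}\in D_{x_{jj}}$, so we may put

$$
\bar x_{ij}=\rho_{x_{jj}}(x_{ij}).
$$

Then $\bar x_{ij}=\bar x_{i'j}$ if and only if $x_{ij}=x_{i'j}$. In particular, $\bar x_{ij}=0$ if and only if $x_{ij}=x_{jj}$.

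Let $M=[a,b]$, $v\le a$ and $w\ge b$. Call $m\in M$ a **match for $v$ on $M$** if

$$
x_{vj}=x_{mj}\quad\text{for all } j\in[m,b].
$$

Define

$$
P_x(v,M,w)=
\begin{cases}
\bar x_{mw}&\text{if $m$ is the least match for $v$ on $M$},\\
\bar x_{vb}&\text{if there is no match}.
\end{cases}
$$

This uses only entries with both indices in $\{v\}\cup M$ or both in $M\cup\{w\}$. Call $x$ **$M$-split** if

$$
\bar x_{vw}=P_x(v,M,w)\qquad\text{for all } v\le a,\ w\ge b.\tag{3}
$$

Equation (3) is automatic if $v=a$, because then $a$ is the least match. It is also automatic if $w=b$, because every match $m$ satisfies $x_{mb}=x_{vb}$. So only the pairs with $v<a$ and $w>b$ matter. We call these pairs **new**.

**Proposition 2.** *Split arrays satisfy (S1)–(S3). The resulting composition commutes with applying $\sigma$ to every entry. If $x$ is the composite of $A$ and $B$ along $[a,b]$ and $(v,w)$ is new, then*

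$$
x_{vw}=0\quad\Longleftrightarrow\quad A_{vb}=0\ \text{ and }\ B_{aw}=0.\tag{4}
$$

*Proof.* **(S1) and (4).** The entries at pairs that are not new are given by $A$ and $B$. Equation (3) forces the others to be

$$
x_{vw}=\rho_{x_{ww}}^{-1}\bigl(P_x(v,M,w)\bigr).
$$

This proves uniqueness. For existence, define the new entries by this formula. We prove (4) in three cases.

* Suppose $A_{vb}=0$. Then all entries on $[v,b]$ vanish. So $a$ is the least match, and $x_{vw}=B_{aw}$.
* Suppose $A_{vb}\ne0$ and there is a least match $m$. Then $B_{mb}=A_{vb}\ne0$. By (2) for $B$, we get $x_{vw}=B_{mw}\neq0$.
* Suppose $A_{vb}\ne0$ and there is no match. Since $b$ is not a match, $\bar x_{vw}=\bar x_{vb}\ne0$. If $x_{vw}$ were $0$, then $x_{vw}\in D_{x_{ww}}$ would give $x_{ww}=0$, and hence $\bar x_{vw}=0$. So $x_{vw}\ne0$.

Condition (2) for $x$ follows from (4) and condition (2) for $A$ and $B$. So $x$ is an array, and it is $M$-split by construction.

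**(S2).** It suffices to enlarge $M$ by one adjacent element $u$. Let $x$ be $M$-split.

First let $M'=[u,b]$, where $u$ is the predecessor of $a$. Take $v<u$ and $w>b$. An element of $M$ is a match for $v$ on $M'$ exactly when it is a match on $M$. So if $u$ is not a match on $M'$, then

$$
P_x(v,M',w)=P_x(v,M,w)=\bar x_{vw}.
$$

If $u$ is a match, then $x_{vj}=x_{uj}$ for all $j\in M$. The value $P_x(v,M,w)$ depends on $v$ only through these entries. Hence

$$
P_x(v,M',w)=\bar x_{uw}=P_x(u,M,w)=P_x(v,M,w)=\bar x_{vw}.
$$

Next let $M'=[a,u]$, where $u$ is the successor of $b$. Take $v<a$ and $w>u$. Every match for $v$ on $M'$ other than $u$ is a match on $M$.

Suppose that $v$ has a least match $m$ on $M$. Then (3) at $(v,u)$ gives $x_{vu}=x_{mu}$. So $m$ is also the least match on $M'$, and

$$
P_x(v,M',w)=\bar x_{mw}=\bar x_{vw}.
$$

Suppose instead that $v$ has no match on $M$. Then (3) gives $\bar x_{vu}=\bar x_{vb}\ne0$, so $u$ is not a match on $M'$. There is therefore no match on $M'$, and

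$$
P_x(v,M',w)=\bar x_{vu}=\bar x_{vb}=\bar x_{vw}.
$$

**(S3).** Let $q(M')=M$, $v'\le\min M'$ and $w'\ge\max M'$. For $m'\in M'$, the map $q$ takes $[m',\max M']$ onto $[qm',b]$. Thus $m'$ is a match for $v'$ in $xq$ if and only if $qm'$ is a match for $qv'$ in $x$. Since $q:M'\to M$ is monotone and onto, either neither side has a match, or $q$ takes the least match to the least match. Therefore

$$
P_{xq}(v',M',w')=P_x(qv',M,qw')=\bar x_{qv',qw'}=\overline{(xq)}_{v'w'}.
$$

Finally, applying $\sigma$ preserves condition (2) and the set of matches. By (1) it preserves (3). So it commutes with composition. ∎

## 4. Proof of Theorem A

### Marks

A **probe** on a category $\mathsf C$ with pullbacks is a functor $T$ from $\mathsf C$ to $\mathbb Z$-sets with two properties.

* **(T1)** If $P$ is a pullback of $X\to Z\leftarrow Y$, and $\xi\in TP$ has fixed images in both $TX$ and $TY$, then $\xi$ is fixed.
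* **(T2)** For each automorphism $g\ne1$ of an object $X$, there is a non-fixed $\xi\in TX$ with $Tg(\xi)=\sigma\xi$.

Every faithful pullback-preserving functor $F:\mathsf C\to\mathsf{Set}$ gives a probe

$$
TX=(FX\times\{0,1\})^{\mathbb Z},\qquad (\sigma\xi)(n)=\xi(n+1).\tag{5}
$$

The fixed points are the constant sequences, so (T1) holds. For (T2), choose $p\in FX$ moved by $Fg$, and put $\xi(n)=((Fg)^np,0)$. The factor $\{0,1\}$ ensures that $TX$ has a non-fixed point whenever $FX\neq\emptyset$.

A **mark** on an object $X$ is an equivariant map $r:TX\to D$ such that $r^{-1}(0)$ is exactly the set of fixed points. Every object has a mark: map each orbit of finite length $n\ge2$ onto an orbit of length $n$, and each infinite orbit onto an orbit of length $2$. If $u:X'\to X$ is an isomorphism, then $r\circ Tu$ is a mark on $X'$.

The group $\operatorname{Aut}(X)$ acts freely on the marks of $X$. Indeed, suppose $r\circ Tg=r$ with $g\ne1$, and take $\xi$ as in (T2). Then $r(\xi)=r(\sigma\xi)=\sigma r(\xi)$. So $r(\xi)=0$, although $\xi$ is not fixed.

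A **marking** of $\mathsf C$ is a choice of a mark $\mu_X$ on each object $X$ with the following property:

> For every object $X$ and every mark $r$ on $X$, there is exactly one pair consisting of an object $X'$ and an isomorphism $u:X'\to X$ with $\mu_{X'}=r\circ Tu$.

Choose one object $X$ in each isomorphism class of $\mathsf C$. For each of these, choose a set $R_X$ of representatives for the $\operatorname{Aut}(X)$-orbits of marks.

**Lemma 3.** *If the isomorphism class of each chosen $X$ has the same cardinality as $R_X$, then $\mathsf C$ has a marking.*

*Proof.* Choose a bijection $X'\mapsto r_{X'}$ from the class of $X$ to $R_X$, and choose isomorphisms $u_{X'}:X'\to X$. Put $\mu_{X'}=r_{X'}\circ Tu_{X'}$. Every object with a mark is then isomorphic to exactly one of the pairs $(X',\mu_{X'})$. The isomorphism is unique because automorphisms act freely on marks. ∎

### From marks to composition

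**Proposition 4.** *If a category $\mathsf C$ with pullbacks has a marking with respect to some probe, then $\mathcal S_{\mathsf C}$ has a pullback composition.*

If $\mathsf C$ is gaunt, the empty functor is a probe and the empty marks form a marking. This case is the theorem of Flori and Fritz.

*Proof.* Let $x$ be a higher span and let $\xi\in T(x(v,w))$. For $v\le i\le j\le w$, let $\xi_{ij}$ be the image of $\xi$ in $T(x(i,j))$, and put

$$
x^\xi_{ij}=\mu_{x(i,j)}(\xi_{ij}).
$$

Images of fixed points are fixed, so $x^\xi$ satisfies (2). It is an array on $[v,w]$.

For $M=[a,b]$, call $x$ **$M$-split** if the following hold for all $v\le a$ and $w\ge b$:

* **(i)** The square $\square_x(v,a,b,w)$ is a pullback.
* **(ii)** The array $x^\xi$ is $M$-split for every $\xi\in T(x(v,w))$.

Both conditions are automatic unless $(v,w)$ is new. We check the hypotheses of Lemma 1.

**(S2).** Let $v\le a'\le a\le b\le b'\le w$. Apply the pullback lemma to $\square_x(v,a,b,w)$ and $\square_x(a',a,b,w)$. It shows that $\square_x(v,a',b,w)$ is a pullback. The same argument applies to $\square_x(v,a',b,b')$. Applying the lemma to these two squares shows that $\square_x(v,a',b',w)$ is a pullback. This is (i) for $[a',b']$. Condition (ii) follows from (S2) for arrays.

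**(S3).** Let $q$ take $[a',b']$ onto $[a,b]$, and let $v'\le a'$ and $w'\ge b'$. Then

$$
\square_{xq}(v',a',b',w')=\square_x(qv',a,b,qw'),
$$

which gives (i). The array $(xq)^\xi$ is obtained from $x^\xi$ by reindexing along $q:[v',w']\to[qv',qw']$. So (S3) for arrays gives (ii).

**(S1).** Let $A$ and $B$ agree on $M$. For each new pair, choose any pullback

$$
z(v,w)=A(v,b)\times_{A(a,b)}B(a,w).
$$

With the induced arrows, this gives an extension $z$ of $A$ and $B$ satisfying (i).

Every extension $x$ satisfying (i) has a unique natural isomorphism $u:x\to z$ that is the identity at all pairs that are not new. Conversely, any family of isomorphisms $u_{vw}$ with codomains $z(v,w)$, indexed by the new pairs, determines such an extension by transport. So extensions satisfying (i) correspond bijectively to these families. We show that exactly one family satisfies (ii).

Let $(v,w)$ be new. For $\zeta\in T(z(v,w))$, let $\zeta'$ and $\zeta''$ be its images in $T(A(v,b))$ and $T(B(a,w))$. The arrays $A^{\zeta'}$ and $B^{\zeta''}$ agree on $M$. Define $r_{vw}(\zeta)$ to be the $(v,w)$ entry of their composite.

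By Proposition 2, the map $r_{vw}$ is equivariant. By (4), it vanishes exactly when $\zeta'$ and $\zeta''$ are both fixed. By (T1), this happens exactly when $\zeta$ is fixed. Hence $r_{vw}$ is a mark on $z(v,w)$.

Now let $x$ correspond to the family $(u_{vw})$, and let $\xi\in T(x(v,w))$. Equation (3) for $x^\xi$ at the pair $(v,w)$ itself says

$$
\mu_{x(v,w)}(\xi)=r_{vw}(Tu_{vw}(\xi)).
$$

Equation (3) for $x^\xi$ at another new pair $(v',w')$ inside $[v,w]$ is the same statement for $(v',w')$ and $\xi_{v'w'}$. Thus (ii) is equivalent to

$$
\mu_{x(v,w)}=r_{vw}\circ Tu_{vw}\qquad\text{for every new pair }(v,w).
$$

By the definition of a marking, exactly one family satisfies these equations. ∎

### Part (1)

Let $\mathsf C$ be small. The functor $F=\coprod_Y\mathsf C(Y,-)$ is faithful and preserves pullbacks, so (5) gives a probe.

Let $\widehat{\mathsf C}$ have as objects the pairs $(X,r)$, where $X$ is a chosen representative and $r\in R_X$. Put

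$$
\widehat{\mathsf C}((X,r),(X',r'))=\mathsf C(X,X').
$$

Each $R_X$ is nonempty, so the projection $\widehat{\mathsf C}\to\mathsf C$ is an equivalence. Composing it with $T$ gives a probe on $\widehat{\mathsf C}$. The object $(X,r)$ has the same marks and automorphisms as $X$, and its isomorphism class is $\{X\}\times R_X$. So Lemma 3 and Proposition 4 apply. ∎

### Part (2)

Let the inaccessible cardinal $\kappa$ be the size of the universe. Use the probe (5), and let $E$ have exactly $\kappa$ orbits of each finite length $n\ge2$ and no others. We check the hypothesis of Lemma 3.

Suppose $FX=\emptyset$. Then $X$ has one mark. By unique transportability, there is only one isomorphism with codomain $X$. So both cardinalities equal $1$.

Suppose $FX\ne\emptyset$. There are $\kappa$ bijections with codomain $FX$, and hence $\kappa$ isomorphisms with codomain $X$. Faithfulness gives $|\operatorname{Aut}(X)|<\kappa$. So the isomorphism class of $X$ has cardinality $\kappa$.

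The number $\lambda$ of nontrivial orbits of $TX$ satisfies $1\le\lambda<\kappa$. Each such orbit has $\kappa$ equivariant maps to $D\setminus\{0\}$. So $X$ has $\kappa^\lambda=\kappa$ marks, and $|R_X|=\kappa$. Again Lemma 3 and Proposition 4 apply. ∎

### Part (3)

We adapt Isbell's argument [ML, §VII.1]. Suppose that the skeleton has a pullback composition. Let $N$ be its infinite object, let $e$ be the span $1\leftarrow N\to1$, and put $x=e\circ_0e$.

Then $x(0,2)=N$, so $x\partial_1=e$. The arrow $p:x(0,2)\to x(0,1)$ is a projection from a product $N\times N$. It is surjective and not injective.

Put $y=x\circ_0e=e\circ_0x$. Its face $012$ is $x$. By (C4), its faces $023$ and $013$ are also $x$. So all three arrows in the commutative triangle on $y(0,3)$, $y(0,2)$, $y(0,1)$ equal $p$. Thus $p^2=p$. A surjective idempotent is the identity, which is a contradiction. ∎

## 5. Proof of Theorem B

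**Lemma 5.** *Suppose that $\mathsf C$ has a strict choice of pullbacks. For every $h:X\to Y$, the group $G=\{\theta\in\operatorname{Aut}(X):h\theta=h\}$ is trivial.*

*Proof.* Let $W$ be the chosen pullback of $(h,h)$, with projections $p=l(h,h)$ and $q=t(h,h)$. Write arrows into $W$ as pairs of their $p$- and $q$-components. For $\theta\in G$, define

$$
d_\theta=\langle1,\theta\rangle,\qquad e_\theta=\langle\theta^{-1},1\rangle,\qquad
\lambda_\theta=l(e_\theta,d_\theta),\qquad \tau_\theta=t(e_\theta,d_\theta).
$$

Since $d_\theta=e_\theta\theta$ and $e_\theta$ is monic, $\tau_\theta$ is an isomorphism and

$$
\lambda_\theta=\theta\tau_\theta.\tag{6}
$$

We show that neither $\lambda_\theta$ nor $\tau_\theta$ depends on $\theta$.

Let $\alpha\in G$ and put $k=t(\alpha,p)$. Since $h\alpha=h$, the equations (H) give $l(\alpha,p)=p$ and $qk=q$. Commutativity of the chosen square gives $pk=\alpha p$. Hence $k:W\to W$ satisfies $ke_{\theta\alpha}=e_\theta$.

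Since $pd_\theta=1$, the equations (V) give

$$
t(k,d_\theta)=t(\alpha,1)=\alpha,\qquad p\,l(k,d_\theta)=l(\alpha,1)=1.
$$

It follows that

$$
q\,l(k,d_\theta)=qk\,l(k,d_\theta)=qd_\theta\,t(k,d_\theta)=\theta\alpha.
$$

So $l(k,d_\theta)=d_{\theta\alpha}$. Using (H) again,

$$
\lambda_\theta=l(ke_{\theta\alpha},d_\theta)=l(e_{\theta\alpha},l(k,d_\theta))=l(e_{\theta\alpha},d_{\theta\alpha})=\lambda_{\theta\alpha}.
$$

Thus $\lambda_\theta$ does not depend on $\theta$.

The transposed choice, given by $l'(f,g)=t(g,f)$ and $t'(f,g)=l(g,f)$, is also strict. For it, $p$ and $q$ are exchanged. So $d'_\theta=e_{\theta^{-1}}$, $e'_\theta=d_{\theta^{-1}}$ and $\lambda'_\theta=\tau_{\theta^{-1}}$. Hence $\tau_\theta$ does not depend on $\theta$ either.

Now (6) gives $\theta\tau_1=\lambda_1=\tau_1$, so $\theta=1$. ∎

**A strict choice forces all morphisms to be monic.** Given $f:X\to Y$, apply Lemma 5 to the arrow $X\times_YX\to Y$. The symmetry of the kernel pair must be the identity. So its two projections agree, and $f$ is monic. Having only monic morphisms is invariant under equivalence.

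**The converse.** Let $\mathsf C$ be small, with pullbacks and with all morphisms monic. A *frame* on $X$ is a function $r$ that assigns to each $h:Y\to X$ an automorphism $r(h)$ of $Y$, such that

$$
r(h\alpha)=r(h)\alpha\qquad\text{for all }\alpha\in\operatorname{Aut}(Y).
$$

Frames exist because $\operatorname{Aut}(Y)$ acts freely on $\mathsf C(Y,X)$. They pull back along all morphisms, by $(f^*r)(h)=r(fh)$. If $r_1,r_2,r_3$ are frames on $X$, so is the pointwise product $r_1r_2^{-1}r_3$. Automorphisms act freely on frames, since $(g^*r)(1)=r(1)g$.

Choose one framed object from each isomorphism class of framed objects. With all morphisms of $\mathsf C$ between them, they form a category equivalent to $\mathsf C$. In this category, write $r_X$ for the frame of an object $X$. Declare a pullback square with apex $P$ over $X\to Z\leftarrow Y$ to be chosen if

$$
r_P=r_X\,r_Z^{-1}\,r_Y,
$$

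where the three frames on the right are pulled back to $P$.

Every framed object is uniquely isomorphic to exactly one representative. So each cospan has exactly one chosen square. The unit laws are immediate. The pasting laws follow from

$$
r_{X'}r_X^{-1}(r_Xr_Z^{-1}r_Y)=r_{X'}r_Z^{-1}r_Y,\qquad
(r_Xr_Z^{-1}r_Y)r_Y^{-1}r_{Y'}=r_Xr_Z^{-1}r_{Y'}.
$$

**The last assertion.** Suppose that, for some pullback composition, the squares $\square_x(v,a,b,w)$ at all new pairs of all composites come from a single choice of pullbacks. We show that this choice is strict, so that all morphisms are monic.

Take arrows $X'\xrightarrow{f'}X\xrightarrow{f}Z\xleftarrow{g}Y$. Let $A$ be the 2-span with $A(0,j)=X'$, $A(1,j)=X$ and $A(2,2)=Z$, whose arrows are formed from $f'$, $f$ and identities. Let $B$ be the span $Z\xleftarrow{g}Y\xrightarrow{1}Y$, and put $x=A\circ_0B$.

By (C2), $x$ is also a composite along $[1,2]$. So the three squares $\square_x(1,2,2,3)$, $\square_x(0,1,2,3)$ and $\square_x(0,2,2,3)$ are all chosen. This is (H).

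By (C1) and (C3), composing the identity span of $Z$ with $B$ gives $B\eta_0$. Hence $t(1,g)=1$. The mirror images of these arguments give (V) and $l(f,1)=1$. ∎

## 6. Proof of Theorem C

A *gleaf* on a distributive lattice $L$ [FF, §4.1] is a presheaf $\Gamma$ with a gluing map

$$
g_{U,V}:\Gamma(U)\times_{\Gamma(U\wedge V)}\Gamma(V)\to\Gamma(U\vee V)
$$

for each unordered pair $U,V$, subject to the following axioms.

* **(G1)** If $V\le U$, then $g_{U,V}(\alpha,\alpha|_V)=\alpha$.
* **(G2)** If $U'\le U$, $U'\vee V=U\vee V$ and $\gamma=g_{U',V}(\alpha,\beta)$, then $\gamma=g_{U,V}(\gamma|_U,\gamma|_V)$.
* **(G3)** If $U'\le U$ and $U'\wedge V=U\wedge V$, then $g_{U,V}(\alpha,\beta)|_{U'\vee V}=g_{U',V}(\alpha|_{U'},\beta)$.

Morphisms are natural transformations that preserve gluing. Limits are computed pointwise. Hence subobjects are the *subgleaves*, that is, the subpresheaves closed under gluing.

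Taking $U'=U\wedge V$ in (G3), and using symmetry, shows that $g_{U,V}(\alpha,\beta)$ restricts to $\alpha$ and $\beta$. Applying (G3) once in each variable gives

$$
g_{U,V}(\alpha,\beta)|_W=g_{U\wedge W,V\wedge W}(\alpha|_{U\wedge W},\beta|_{V\wedge W})\tag{7}
$$

whenever $U\wedge V\le W\le U\vee V$. By (G1), equation (7) also holds if $W\le U$ or $W\le V$.

### A test gleaf

Let $h:L\to2^I$ be a lattice homomorphism. Let $\mathcal E(U)$ be the set of equivalence relations on $h(U)$. Glue two compatible relations by taking the equivalence relation they generate. This is the $\{0,\infty\}$-valued case of the metric gleaf of [FF].

Axioms (G1) and (G2) are immediate. For (G3), consider a chain of related points with endpoints in $h(U'\vee V)$. Each excursion into $h(U)\setminus h(U')$ uses only the relation $\alpha$, and it begins and ends in $h(U')$. It can therefore be replaced by one step of $\alpha|_{U'}$.

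To construct $h$, we use the prime filter theorem: if $U\not\le V$, then some lattice homomorphism $L\to\{0,1\}$ sends $U$ to $1$ and $V$ to $0$.

### Part (1)

If $L$ is a chain, then (G1) determines the gluing and the other axioms hold automatically. So $\mathsf{Gl}(L)$ is the topos of presheaves on $L$.

Otherwise, take incomparable $U$ and $V$, and choose $h:L\to2^{\{1,2\}}$ with $h(U)=\{1\}$ and $h(V)=\{2\}$. Let $c:\mathcal E\to\mathcal E$ be the morphism that sends every relation to the discrete one.

Suppose that $\mathcal E^{\mathcal E}$ exists. Let $K\subseteq1$ be the equalizer of the transposes $1\to\mathcal E^{\mathcal E}$ of $c$ and the identity. Subgleaves of $1$ are the down-sets of $L$ that are closed under binary joins. By adjunction, such a down-set $K'$ lies in $K$ exactly when $c$ is the identity on $\mathcal E(W)$ for all $W\in K'$.

This condition holds for ${\downarrow}U$ and ${\downarrow}V$. So $U,V\in K$, and therefore $U\vee V\in K$. But $\mathcal E(U\vee V)$ contains a non-discrete relation, which is a contradiction. ∎

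### Part (2): necessity

Suppose that $L$ contains an eight-element Boolean sublattice, with coatoms $U,V,W$. None of the three lies above the meet of the other two. So there is $h:L\to2^{\{1,2,3\}}$ with

$$
h(U)=\{1,2\},\qquad h(V)=\{2,3\},\qquad h(W)=\{1,3\}.
$$

Let $\mathcal E_i\subseteq\mathcal E$ be the subgleaf of relations in which $i$ is related to no other point. Let $\mathcal E_0$ be the subgleaf of discrete relations.

Suppose that a subobject classifier exists. Let $K\subseteq\mathcal E$ be the equalizer of the characteristic maps of $\mathcal E_2$ and $\mathcal E_0$. A subgleaf lies in $K$ exactly when it has the same intersection with $\mathcal E_2$ as with $\mathcal E_0$. In particular, $\mathcal E_1$ and $\mathcal E_3$ lie in $K$.

So $K$ contains the relation $1\sim2$ over $U$ and the relation $2\sim3$ over $V$. Gluing them and restricting to $W\le U\vee V$, we find that $K$ contains the relation $1\sim3$ over $W$. This section lies in $\mathcal E_2$ but not in $\mathcal E_0$, contradicting $K\cap\mathcal E_2=K\cap\mathcal E_0$. ∎

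### Part (2): sufficiency

Suppose that $L$ has no eight-element Boolean sublattice. We first show that (7) holds for every $W\le U\vee V$.

The only remaining case has $W\not\le U$, $W\not\le V$ and $U\wedge V\not\le W$. In this case the three elements $U\wedge V$, $U\wedge W$ and $V\wedge W$ have all pairwise meets equal to $O=U\wedge V\wedge W$. Each is strictly above $O$. For the first, this is the assumption $U\wedge V\not\le W$. For the other two, it follows from $W=(U\wedge W)\vee(V\wedge W)$. By distributivity, they are the atoms of an eight-element Boolean sublattice. So this case does not occur.

As in Johnstone's example, the classifier consists of sieves. Let $\Omega(U)$ be the set of down-sets of ${\downarrow}U$, with restriction given by intersection. This is the subobject classifier for presheaves on $L$. Define

$$
g_{U,V}(S,S')=\{W\le U\vee V:\ W\wedge U\in S,\ W\wedge V\in S'\}.
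$$

We check that this makes $\Omega$ a gleaf.

* (G1) holds because $S$ is a down-set.
* For (G2), put $R=g_{U',V}(S,S')$ and let $W\le U\vee V$. If $W\in R$, then $W\wedge U$ and $W\wedge V$ lie in $R$. Conversely, if both lie in $R$, then $W\wedge U'\in S$ and $W\wedge V\in S'$, so $W\in R$.
* (G3) holds because, under its hypotheses, $W\wedge U=W\wedge U'$ for all $W\le U'\vee V$.

The map $\mathrm{true}:1\to\Omega$, which picks out ${\downarrow}U$ at each $U$, preserves gluing.

Let $\Gamma'\subseteq\Gamma$ be a subgleaf. Its characteristic map as a subpresheaf is

$$
\chi(\alpha)=\{W\le U:\ \alpha|_W\in\Gamma'(W)\},\qquad \alpha\in\Gamma(U).
$$

A glued section lies in $\Gamma'$ if and only if both of its factors do. Applying this to the right side of (7), for every $W\le U\vee V$, gives

$$
\chi(g_{U,V}(\alpha,\beta))=g_{U,V}(\chi(\alpha),\chi(\beta)).
$$

So $\chi$ is a morphism of gleaves. It classifies $\Gamma'$ because pullbacks are pointwise. It is the only morphism that does so, because it is already unique among maps of presheaves. ∎
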